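\documentclass[10pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bG}{{\mathbf G}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\prob}{\operatorname{Prob}}
\numberwithin{equation}{section}

\title[General position for Poisson factors]{General position for Poisson factors on buildings and an obstruction in degree two}
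\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a Chevalley group over a non-Archimedean local field. We prove that every equivariant field of flags which is a weak factor of the Poisson process on $G$ has a coarsening in which any three distinct flags are in general position. Using the top $L^2$-Betti number of $G$ we deduce that, in higher rank, no weak Poisson factor is a simply connected complex with parabolic vertices and recurrent triangles. Thus the recurrence property behind the theorem of Fr\k{a}czyk, Mellick and Wilkens on first homology has no analogue in degree two, however large the rank and however the tessellation is chosen.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The growth of the rational homology of lattices is governed by $L^2$-invariants. Petersen, Sauer and Thom~\cite{PST} extended L\"uck's approximation theorem~\cite{Lu} to unimodular totally disconnected groups with a cocompact model: along a uniformly discrete Farber sequence, the Betti numbers divided by the covolume converge to the $L^2$-Betti numbers of the ambient group. For a Chevalley group of rank $d$ the limit is positive in degree $d$ and zero in all other degrees. One expects the same limits with coefficients in any field.

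Two kinds of results support this expectation. Ab\'ert, Bergeron, Fr\k{a}czyk and Gaboriau~\cite{ABFG}, following work in degree one by Ab\'ert, Gelander and Nikolov~\cite{AGN}, proved sublinear growth below the rational rank for Farber sequences in non-uniform arithmetic groups. They use the action on the rational Tits building, which is highly connected and has infinite stabilisers. For arbitrary lattices no such complex is at hand. In degree one, where the first result was due to Fr\k{a}czyk~\cite{Fr}, a random substitute was found by Fr\k{a}czyk, Mellick and Wilkens~\cite{FMW}. They showed that in higher rank the cells of the ideal Poisson--Voronoi tessellation are amenable and that any two of them share an unbounded wall. See Mellick~\cite{Me} and Slutsky~\cite{Sl} for further results in degree one, which include buildings.

The two arguments have a common shape. In degree $n$ one needs an $(n-1)$-connected complex whose cells of dimension at most $n$ have unbounded stabilisers, and in both cases the vertices of the complex are attached to points at infinity. So the natural way to reach degree two for all lattices is to construct from the Poisson process a simply connected complex of this kind, for instance from a tessellation all of whose triple intersections are unbounded. We prove that this is impossible.

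Throughout, $G$ is a finite product of groups $\bG(k)$, where $\bG$ is a simple, simply connected Chevalley group and $k$ is a non-Archimedean local field of any characteristic. Both may vary with the factor. We fix a Haar measure $\nu$ and a Borel subgroup $B$. Let $X$ be the Bruhat--Tits building of $G$ and $d$ its dimension. The spaces of \emph{flags} and of \emph{partial flags} are
\[ \cF=G/B,\qquad \cF_*=\bigsqcup_{B\subset P\ne G}G/P, \]
where $P$ runs through the proper standard parabolic subgroups. The letter $V$ denotes an arbitrary non-empty countable $G$-set with compact open stabilisers. The group acts on $\cF_*^V$ by $(g\lambda)_u=g\lambda_{g^{-1}u}$. Let $(\Omega,\PP)$ be the Poisson process on $G\times[0,\infty)$ whose intensity is the product of $\nu$ and Lebesgue measure.

\begin{definition}
Let $Z$ be a compact, metrisable, totally disconnected $G$-space. A probability measure on $Z$ is a \emph{Poisson factor} if it is the law of a measurable equivariant map $\Omega\to Z$. It is a \emph{weak Poisson factor} if it is a weak limit of Poisson factors.
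\end{definition}

These are the structures which randomised local algorithms can approximate. For this reason they can be imitated on the quotients of $X$ by any Farber sequence (cf.~\cite{AM}).

\begin{definition}
A \emph{marked complex} on $V$ consists of an equivalence relation $\sim$ on $V$, a simplicial complex $\Sigma$ with vertex set $V/{\sim}$, and a map $\lambda\colon V\to\cF_*$ which is constant on equivalence classes. A triangle of $\Sigma$ is \emph{recurrent} if its vertices have representatives $u,v,w\in V$ for which
\[ \{g\in G\mid gu\sim u,\ gv\sim v,\ gw\sim w\} \]
is not relatively compact.
\end{definition}

We record $\sim$ and $\Sigma$ by indicator functions on the powers of $V$. The marked complexes then form a compact, metrisable, totally disconnected $G$-space. No local finiteness is assumed. The marking says that each vertex stabiliser fixes a point at infinity. Amenable vertex stabilisers are covered as well, see Remark~\ref{rem:amenable}. Our main result is proved in Subsection~\ref{sub:conclusion}.

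\begin{theorem}\label{thm:main}
Assume that $d\ge2$. Let $\Sigma$ be a random marked complex whose law is a weak Poisson factor. If almost surely $\Sigma$ is connected and $H_1(\Sigma;\Q)=0$, then with positive probability $\Sigma$ has a triangle which is not recurrent.
\end{theorem}

Invariance of the law would not be enough. For $d\ge3$ the rational Tits building of $\bG(\F_q[t])$ gives an invariant, simply connected marked complex in which every triangle is recurrent (Subsection~\ref{sub:tits}).

Theorem~\ref{thm:main} rests on a structure theorem, valid in every rank, which rules out such arithmetic incidences. General position is a Zariski open condition on triples of flags, defined in Subsection~\ref{sub:general}.

\begin{theorem}\label{thm:position}
Let $\mu_0$ be a weak Poisson factor on $Z_0$, and let $\lambda\colon Z_0\to\cF_*^V$ be continuous and equivariant. There is a weak Poisson factor $\mu$ on $Z_0\times\cF^V$ with first marginal $\mu_0$ such that, for $\mu$-almost every $(z,\xi)$ and all $u,v,w\in V$:
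\begin{enumerate}
\item[(i)] if $\lambda_u(z)=\lambda_v(z)$, then $\xi_u=\xi_v$;
\item[(ii)] if $\xi_u,\xi_v,\xi_w$ are pairwise distinct, then they are in general position.
\end{enumerate}
\end{theorem}

For the ideal Poisson--Voronoi tessellation, general position comes from the independence of the flags of the cells. The theorem says that however the cells of a weak Poisson factor depend on each other, they can be merged until the same conclusion holds. For tessellations we obtain the following counterpart of the result of~\cite{FMW} on walls.

\begin{corollary}\label{cor:tess}
Assume that $d\ge2$. Consider a random partition of the vertex set of $X$ which is a weak limit of Poisson factor partitions with finite parts. With positive probability there are three parts such that the set of chambers meeting all three is finite and non-empty.
\end{corollary}

\begin{remark}
These results fall short of deciding the approximation problem in positive characteristic, and they give no lower bound for the homology of any lattice. Nor do they exclude a sequence of Poisson factor complexes with few triangles whose sparseness is lost in the local limit. They show that a proof in degree two cannot consist in exhibiting a recurrent marked complex as a weak Poisson factor.
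\end{remark}

To prove Theorem~\ref{thm:position} we measure where in the building the information about a flag is stored. This gives a probability measure on $\cF$, the \emph{source} of the flag. Three flags in special position have too little joint entropy, so two of their sources overlap. Overlapping sources allow us to merge cells, so in a maximally merged field there are no special positions.

Distributing entropy over independent coordinates is an established idea, see Cs\'oka--Harangi--Vir\'ag~\cite{CHV} and especially Fr\k{a}czyk's work on sparse factors of iid~\cite{Fr2}. That work and the theorem of Chifan and Ioana~\cite{CI} are the closest precedents for part (i). Part (ii) and its use in degree two appear to be new. The argument in Section~\ref{sec:l2} is modelled on Gaboriau's bounds for $L^2$-Betti numbers of equivalence relations~\cite{Ga}.

\section{Geometric aspects of flags}

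We refer to~\cite{AB} for buildings. The complex $X$ is polysimplicial, locally finite and contractible. The group $G$ is unimodular and acts transitively on chambers. The stabiliser of a cell is compact and open and fixes the cell pointwise. Let $K$ be the product of the groups $\bG(\cO)$, where $\cO$ is the valuation ring of $k$. Let $o$ be the vertex fixed by $K$ and put $Y=Go$. For $y\in Y$ the stabiliser $G_y$ is transitive on $\cF$, and we write $\kappa_y$ for the $G_y$-invariant probability measure on $\cF$.

Every compact subgroup fixes a vertex, so we can choose an equivariant map $u\mapsto x(u)$ from $V$ to the vertices of $X$. The total variation norm of a signed measure is denoted by $\|\cdot\|$. Probability measures have norm one.

\subsection{General position}\label{sub:general}
Suppose first that $G$ has one factor. We regard flags as Borel subgroups. Let $B^-$ be the standard opposite of $B$ and let $U$ be the unipotent radical of $B$. The adjoint group $G_{\rm ad}=\bG_{\rm ad}(k)$ acts on $\cF$ and on $X$. A triple of flags is in \emph{general position} if it has the form
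\[ g\cdot(B,\ B^-,\ aB^-a^{-1}), \]
where $g\in G_{\rm ad}$ and all simple root coordinates of $a\in U$ are non-zero. The element $g$ is unique up to the standard torus of $G_{\rm ad}$, which the simple roots identify with $(k^\times)^d$. So there is exactly one choice of $g$ for which all these coordinates equal $1$. For this choice we call the vertex $go$ the \emph{centre} of the triple.

If $G$ has several factors, we require general position in each of them and define the centre factor by factor. The centre is a $G$-equivariant Borel function of the triple.

We use the mass transport principle~\cite{BLPS} in the following form. If $S,T$ are $G$-sets with compact open stabilisers and $f\colon S\times T\to[0,\infty]$ is $G$-invariant, then
\begin{equation}\label{eq:mtp}
\sum_{s\in G\backslash S}\frac1{\nu(G_s)}\sum_{t\in T}f(s,t)=\sum_{t\in G\backslash T}\frac1{\nu(G_t)}\sum_{s\in S}f(s,t).
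\end{equation}

\begin{lemma}\label{lem:finite}
Let $\xi$ be an invariant random element of $\cF^V$. Almost surely, on each $G$-orbit in $V^3$ the map $(u,v,w)\mapsto(\xi_u,\xi_v,\xi_w)$ takes each value in general position only finitely often.
\end{lemma}

\begin{proof}
Let $S$ be one of the countably many orbits. For $s\in S$ and a vertex $x$, let $f(s,x)$ be the probability that the triple of flags at $s$ is in general position and has centre $x$. Since $\sum_xf(s,x)\le1$, formula~\eqref{eq:mtp} gives $\sum_sf(s,x)<\infty$ for every $x$. Hence almost surely each vertex is the centre for only finitely many $s\in S$.
\end{proof}

\subsection{Congruence partitions}
The flag varieties are smooth and projective over $\cO$. For $n\ge1$ let $\cP_n$ be the partition of $G/P$ into the fibres of reduction modulo the $n$-th power of the maximal ideal, taken in all factors. Its members are clopen, and we call them \emph{boxes}. We use the same notation for the resulting partitions of $\cF_*$ and its powers. Put
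\[ h_P=\sum\dim(\bG/\bP)\log q>0,\qquad h=h_B, \]
where the sum runs over the factors and $q$ is the size of the residue field. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:boxes}
The following hold, with implied constants independent of $n$.
\begin{enumerate}
\item[(a)] The number of boxes in $G/P$ is a constant multiple of $e^{nh_P}$.
\item[(b)] For fixed $g\in G$, each box meets $O(1)$ members of $g\cP_n$, and vice versa.
\item[(c)] A finite measure on $G/P$ which is invariant under a compact open subgroup gives each box mass $O(e^{-nh_P})$.
\item[(d)] There is $\varepsilon>0$ such that the set of triples in $\cF^3$ which are not in general position meets $O(e^{n(3h-\varepsilon)})$ boxes.
\end{enumerate}
\end{lemma}

\subsection{From flags to vertices}
For a vertex $x$ and $\eta\in\cF$, let $Q(x,\eta)$ be the closed sector with tip $x$ pointing to $\eta$. For large $N$ let $m_N(x,\eta)$ be the uniform probability measure on the points of $Y\cap Q(x,\eta)$ within distance $N$ of $x$. It is equivariant, and locally constant in $\eta$. Its support has cardinality of order $N^d$. Since $Q(x,\eta)$ and $Q(x',\eta)$ contain a common subsector, the supports for $x$ and $x'$ differ in $O(N^{d-1})$ points. Therefore
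\begin{equation}\label{eq:folner}
\lim_{N\to\infty}\|m_N(x,\eta)-m_N(x',\eta)\|=0\quad\text{for all }x,x',\eta.
\end{equation}

For probability measures $p,p'$ on a common space put
\[ \theta(p,p')=\frac{\|p\wedge p'\|}{\|p\vee p'\|}=\frac{2-\|p-p'\|}{2+\|p-p'\|}. \]
This is $1$ if $p=p'$, and it is $0$ exactly if $p$ and $p'$ are mutually singular.

We recall a standard simultaneous coupling (see~\cite{AS}). Let $(e_y)_{y\in Y}$ be independent exponential variables of the same rate. For a finitely supported $p\in\prob(Y)$ let $c(p)$ be the almost surely unique minimiser of $e_y/p(y)$. Then
\begin{equation}\label{eq:coupling}
\PP\bigl(c(p)=c(p')\bigr)\ge\theta(p,p').
\end{equation}
Indeed, both minimisers equal $y$ if $e_y/(p\wedge p')(y)<e_{y'}/(p\vee p')(y')$ for all $y'\ne y$. This event has probability at least $(p\wedge p')(y)/\|p\vee p'\|$, and we sum over $y$.

\begin{lemma}\label{lem:centres}
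Let $\xi$ be an invariant random element of $\cF^V$, independent of $(e_y)$, and put $c^N_u=c(m_N(x(u),\xi_u))$. Then $(\xi,c^N)$ is invariant, $c_u^N$ is within distance $N$ of $x(u)$, and for all $u,v\in V$
\[ \lim_{N\to\infty}\PP\bigl(\xi_u=\xi_v,\ c^N_u\ne c^N_v\bigr)=0. \]
\end{lemma}

\begin{proof}
Combine \eqref{eq:folner}, \eqref{eq:coupling} and dominated convergence.
\end{proof}

\section{Entropy and general position for weak Poisson factors}

\subsection{Locating information}
For $y=go\in Y$ let $\omega_y$ be the restriction of the Poisson process to $gK\times[0,\infty)$. These variables are independent. A random variable or event is \emph{local} if it depends on finitely many of them. We write $H_C$ and $I_C$ for Shannon entropy and mutual information after conditioning the probability measure on the event $C$.

\begin{lemma}\label{lem:information}
To each finite-valued random variable $L$ on $\Omega$ and each event $C$ one can assign a non-negative function $M(L,C)\in\ell^1(Y)$, depending on $L$ only through the partition it generates, such that:
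\begin{enumerate}
\item[(a)] $\|M(L,C)\|=\PP(C)H_C(L)$;
\item[(b)] $M(L,C)\le M((L,L'),C)$ pointwise;
\item[(c)] $\|M(L,C\cup C')-M(L,C)-M(L,C')\|\le2\log2$ if $C\cap C'=\emptyset$;
\item[(d)] $M(L\circ g^{-1},gC)(gy)=M(L,C)(y)$ for $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume first that $L$ and $C$ are local. Order $Y$ by auxiliary independent uniform variables, write $\omega_{<y}=(\omega_{y'})_{y'<y}$, and put
\[ M(L,C)(y)=\PP(C)\ \E\,I_C(L;\omega_y\mid\omega_{<y}), \]
where the expectation is over the order. If $\PP(C)=0$ we put $M(L,C)=0$.

Let $S\subset Y$ be a finite set on which $L$ and $C$ depend. After conditioning on $C$, the coordinates outside $S$ are still independent of those in $S$. So only $y\in S$ contribute, and only coordinates in $S$ matter in $\omega_{<y}$. The chain rule now gives (a). Property (b) is monotonicity of conditional mutual information, and (d) holds because the law of the order is invariant.

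For (c) let $D=C\cup C'$ and $J=1_C$. Expanding $I_D((L,J);\omega_y\mid\omega_{<y})$ in two ways gives
\[
I_D(L;\omega_y\mid\omega_{<y})-I_D(L;\omega_y\mid\omega_{<y},J)
=I_D(J;\omega_y\mid\omega_{<y})-I_D(J;\omega_y\mid\omega_{<y},L).
\]
Each term on the right is non-negative and has sum at most $H_D(J)$ over $y$. Multiplying by $\PP(D)$ and averaging over the order, we obtain
\begin{equation}\label{eq:additive}
\|M(L,D)-M(L,C)-M(L,C')\|\le2\,\PP(D)H_D(J)\le 2H(1_{C'}),
\end{equation}
which implies (c). Comparing with $M((L,L'),C)$, we also get from (a) and (b) that
\begin{equation}\label{eq:lipschitz}
\|M(L,C)-M(L',C)\|\le H(L\mid L')+H(L'\mid L).
\end{equation}

Fix a finite set of values for $L$. By (a), \eqref{eq:additive} and \eqref{eq:lipschitz}, the map $M$ is uniformly continuous in $(L,C)$ for convergence in probability. Local pairs are dense, so $M$ extends to all pairs. Properties (a)--(d) and \eqref{eq:lipschitz} pass to the limit.
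\end{proof}

\subsection{The source of a flag}
A family of measurable maps $s_u\colon Z\to\prob(\cF)$, $u\in V$, is \emph{equivariant} if $s_{gu}(gz)=gs_u(z)$ almost everywhere, for all $g$ and $u$.

\begin{proposition}\label{prop:sources}
Let $\mu$ be a weak Poisson factor on $Z$, and let $\lambda\colon Z\to\cF_*^V$ be continuous and equivariant. There is an equivariant family $s_u\colon Z\to\prob(\cF)$ such that almost surely:
\begin{enumerate}
\item[(i)] if $\lambda_u=\lambda_v$, then $s_u=s_v$;
\item[(ii)] if $\lambda_u,\lambda_v,\lambda_w$ lie in $\cF$ and $s_u,s_v,s_w$ are pairwise singular, then the triple $(\lambda_u,\lambda_v,\lambda_w)$ is in general position.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose equivariant maps $F_j\colon\Omega\to Z$ whose laws converge to $\mu$. For a tuple $\mathbf u=(u_1,\dots,u_m)$ in $V$, let $L_n^{\mathbf u}(z)$ be the box of $\cP_n$ which contains $(\lambda_{u_1}(z),\dots,\lambda_{u_m}(z))$. This is a locally constant function on $Z$ with $O(e^{nmh})$ values. For clopen sets $C\subset Z$ and $D\subset\cF$ put
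\[
\rho_{\mathbf u}(C\times D)=\lim_n\ \lim_j\ \frac1n\sum_{y\in Y}M\bigl(L_n^{\mathbf u}\circ F_j,\ F_j^{-1}(C)\bigr)(y)\ \kappa_y(D),
\]
where both limits are taken along a fixed free ultrafilter. They are finite by Lemma~\ref{lem:information}(a). The expression is additive in $D$. It is additive in $C$ because the error in Lemma~\ref{lem:information}(c) does not depend on $n$. By compactness it extends to a finite Borel measure $\rho_{\mathbf u}$ on $Z\times\cF$.

The joint law of $L_n^{\mathbf u}\circ F_j$ and $1_C\circ F_j$ converges as $j\to\infty$. Hence
\begin{equation}\label{eq:marginal}
\rho_{\mathbf u}(C\times\cF)=\lim_n\frac1n\,\mu(C)H_C(L_n^{\mathbf u}),
\end{equation}
the entropy now being taken with respect to $\mu$. In particular the first marginal of $\rho_{\mathbf u}$ is at most $mh\,\mu$, and we can disintegrate
\[ \rho_{\mathbf u}=\int_Z\delta_z\otimes\rho^z_{\mathbf u}\,d\mu(z). \]
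Lemma~\ref{lem:information}(b) gives $\rho_{u_i}\le\rho_{\mathbf u}$, and therefore
\begin{equation}\label{eq:dominate}
\rho^z_{u_i}\le\rho^z_{\mathbf u}\quad\text{for almost every $z$ and all $i$.}
\end{equation}

Next we check that $g_*\rho_u=\rho_{gu}$. By Lemma~\ref{lem:information}(d), the number $\rho_{gu}(gC\times gD)$ is given by the formula for $\rho_u(C\times D)$ with $g^{-1}\cP_n$ in place of $\cP_n$. By Lemma~\ref{lem:boxes}(b) and \eqref{eq:lipschitz}, this replacement changes $M$ by an amount bounded independently of $n$ and $j$. So it does not affect the limit.

It remains to estimate total masses. The law of $\lambda_u$ is $G_u$-invariant. If $C$ is a clopen subset of $\{\lambda_u\in G/P\}$ of positive measure, parts (a) and (c) of Lemma~\ref{lem:boxes} give $H_C(L^u_n)=nh_P+O(1)$. By~\eqref{eq:marginal},
\begin{equation}\label{eq:mass}
\|\rho_u^z\|=h_P\quad\text{almost everywhere on }\{\lambda_u\in G/P\}.
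\end{equation}
Now let $S\subset Z$ be a Borel set on which $L_n^{\mathbf u}$ takes $O(e^{na})$ values. Conditioning on $1_S$ gives
\[ \mu(C)H_C(L_n^{\mathbf u})\le na\,\mu(C\cap S)+nmh\,\mu(C\setminus S)+O(1) \]
for every clopen $C$. An inequality between finite Borel measures on $Z$ can be tested on clopen sets, so
\begin{equation}\label{eq:deficit}
\|\rho^z_{\mathbf u}\|\le a\quad\text{almost everywhere on }S.
\end{equation}

Define $s_u(z)=\rho_u^z/\|\rho_u^z\|$. This family is equivariant. On $\{\lambda_u=\lambda_v\in G/P\}$ we may apply \eqref{eq:deficit} to $(u,v)$ with $a=h_P$. Together with \eqref{eq:dominate} and \eqref{eq:mass} this forces $\rho^z_u=\rho^z_{(u,v)}=\rho^z_v$, which proves (i).

On the set where $\lambda_u,\lambda_v,\lambda_w$ lie in $\cF$ and are not in general position, Lemma~\ref{lem:boxes}(d) and \eqref{eq:deficit} give $\|\rho^z_{(u,v,w)}\|\le3h-\varepsilon$. A measure which dominates three pairwise singular measures of mass $h$ has mass at least $3h$. This proves (ii).
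\end{proof}

\subsection{Merging along sources}

\begin{lemma}\label{lem:sampling}
Let $\mu$ be a weak Poisson factor on $Z$ and let $s_u\colon Z\to\prob(\cF)$ be an equivariant family. There is a weak Poisson factor $\tilde\mu$ on $Z\times\cF^V$ with first marginal $\mu$ such that for all $u,v\in V$
\[ \tilde\mu(\xi_u=\xi_v\mid z)\ge\theta\bigl(s_u(z),s_v(z)\bigr)\quad\text{almost surely.} \]
\end{lemma}

\begin{proof}
Put
\[ p^N_u(z)=\int_{\cF}m_N(x(u),\eta)\,ds_u(z)(\eta). \]
This is a probability measure on the finite set of points of $Y$ within distance $N$ of $x(u)$. By \eqref{eq:folner} and dominated convergence,
\begin{equation}\label{eq:contract}
\limsup_{N\to\infty}\|p^N_u(z)-p^N_v(z)\|\le\|s_u(z)-s_v(z)\|.
\end{equation}
There is an equivariant family of \emph{continuous} maps $r_u^N$, with values in the same simplices, such that $\int\|r_u^N-p_u^N\|\,d\mu\le1/N$. To obtain it, approximate $p_u^N$ by a continuous map for one $u$ in each orbit, average over $G_u$, and translate. Averaging does not increase the error because $\mu$ is invariant.

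Let $\omega'$ be a Poisson process independent of $z$. For $y\in Y$ let $(g_y,e_y)$ be the point of $\omega'_y$ with smallest second coordinate. The $e_y$ are independent exponential variables of the same rate, and we use them to define the map $c$ in \eqref{eq:coupling}. Put
\[ \xi_u=g_{c(r^N_u(z))}B\in\cF, \]
and let $\tilde\mu_N$ be the law of $(z,\xi)$.

The construction is equivariant in $(z,\omega')$. For fixed $z$ and $u$ the minimiser is almost surely unique, and then it is constant near $z$. Hence the law of $\xi$ depends continuously on $z$. It follows that $\tilde\mu_N$ is the limit of the measures obtained by applying the same construction to Poisson factors converging to $\mu$. Those measures are Poisson factors, since splitting $[0,\infty)$ into two sets of infinite measure produces two independent Poisson processes from one. Thus $\tilde\mu_N$ is a weak Poisson factor, and so is any limit point $\tilde\mu$ of the sequence $(\tilde\mu_N)$.

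For clopen $C\subset Z$ the set $\{z\in C,\ \xi_u=\xi_v\}$ is closed. The Portmanteau theorem, \eqref{eq:coupling}, \eqref{eq:contract} and Fatou's lemma give
\[
\tilde\mu(z\in C,\ \xi_u=\xi_v)\ge\liminf_{N\to\infty}\int_C\theta(r^N_u,r^N_v)\,d\mu\ge\int_C\theta(s_u,s_v)\,d\mu.
\]
Since $C$ was arbitrary, the lemma follows.
\end{proof}

\begin{remark}\label{rem:amenable}
Suppose that a weak Poisson factor includes an equivalence relation on $V$ and carries an equivariant family $s_u$ which is constant on classes. This is what the fixed point property of an amenable relation provides. Lemma~\ref{lem:sampling} turns the family into a marking, so Theorem~\ref{thm:main} applies in this situation too.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:position}}
Let $\cM$ be the set of weak Poisson factors $\mu$ on $Z_0\times\cF^V$ which have first marginal $\mu_0$ and satisfy (i). It is non-empty by Proposition~\ref{prop:sources}(i) and Lemma~\ref{lem:sampling}. Given the marginal, condition (i) says that
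\[ \mu(\lambda_u=\lambda_v,\ \xi_u=\xi_v)\ge\mu_0(\lambda_u=\lambda_v)\quad\text{for all }u,v. \]
The measure of a closed set is an upper semicontinuous function of $\mu$, so $\cM$ is compact. Choose summable weights $a_{uv}>0$ on $V^2$. For the same reason the function
\[ \Phi(\mu)=\sum_{u,v}a_{uv}\,\mu(\xi_u=\xi_v) \]
is upper semicontinuous. Let $\mu\in\cM$ maximise it.

Apply Proposition~\ref{prop:sources} to $\mu$ and the field $\xi$, and let $(s_u)$ be the resulting family. Lemma~\ref{lem:sampling} gives a further field $\xi'$, and the law $\mu'$ of $(z,\xi')$ is a weak Poisson factor on $Z_0\times\cF^V$. Almost surely $\xi_u=\xi_v$ implies $s_u=s_v$, and hence $\xi'_u=\xi'_v$. Thus $\mu'\in\cM$, and
\[ \Phi(\mu')\ge\Phi(\mu)+\sum_{u,v}a_{uv}\int_{\{\xi_u\ne\xi_v\}}\theta(s_u,s_v)\,d\mu. \]
By maximality all the integrals vanish. So almost surely distinct flags have mutually singular sources, and (ii) follows from Proposition~\ref{prop:sources}(ii).\qed

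\section{$L^2$-cycles of the building}\label{sec:l2}

We now show that a coarsening of a simply connected complex by flags cannot collapse all triangles. This step uses only invariance.

\subsection{The top $L^2$-Betti number}
Orient the cells of $X$ in a $G$-invariant way. A real function on chambers is then a $d$-cycle if and only if it sums to zero around every panel. Let $\cZ$ be the space of square summable $d$-cycles and let $\Pi$ be the orthogonal projection onto it. The number
\[ \beta=\langle\Pi\delta_C,\delta_C\rangle \]
does not depend on the chamber $C$. It is the $d$-th $L^2$-Betti number of $G$ when chamber stabilisers have measure one; see~\cite{PST} for its value over $\F_q((t^{-1}))$.

We only need the classical fact that $\beta>0$. Fix a chamber, and for $w$ in the affine Weyl group let $q_w\ge2^{\ell(w)}$ be the number of chambers at Weyl distance $w$ from it. The function with value $(-1)^{\ell(w)}q_w^{-1}$ on these chambers is a cycle. Its squared norm $\sum_wq_w^{-1}$ is finite because the Weyl group has polynomial growth. So $\Pi\ne0$ and $\beta>0$.

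\begin{lemma}\label{lem:cycle}
Let $A$ be an invariant random set of chambers with $\PP(C\notin A)<\beta$. With positive probability some non-zero element of $\cZ$ is supported on $A$.
\end{lemma}

\begin{proof}
Otherwise $1_{A^c}\Pi$ is almost surely injective on $\cZ$. The partial isometry $T$ in its polar decomposition then satisfies $T^*T=\Pi$ and $TT^*\le1_{A^c}$, and it depends measurably and equivariantly on $A$. Applying \eqref{eq:mtp} to $f(C,C')=\E\langle T\delta_C,\delta_{C'}\rangle^2$ gives
\[ \beta=\E\|T\delta_C\|_2^2=\E\|T^*\delta_C\|_2^2\le\PP(C\notin A), \]
a contradiction.
\end{proof}

\subsection{Triangles with three flags}

\begin{proposition}\label{prop:triangle}
Assume that $d\ge2$. Let $\Sigma$ be an invariant random marked complex whose marking $\xi$ takes values in $\cF$. If almost surely $\Sigma$ is connected and $H_1(\Sigma;\Q)=0$, then with positive probability some triangle of $\Sigma$ has three distinct flags.
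\end{proposition}

\begin{proof}
Several times we have to choose, for each cell $s$ of $X$, an admissible object from a countable set. We do this invariantly as follows. Fix a representative $s_0$ of each orbit and an enumeration of the objects. Pick $g_s$ uniformly from the compact coset $\{g\mid gs_0=s\}$, independently for all $s$. Translate the data by $g_s^{-1}$, take the first object admissible for $s_0$, and translate it back.

Suppose that almost surely no triangle has three distinct flags. For each vertex $x$ of $X$ choose $u(x)\in V$. For each oriented edge $e$ from $x$ to $x'$ choose a sequence
\[ u(x)=v_0^e,\ v_1^e,\ \dots,\ v^e_{l(e)}=u(x') \]
in $V$ in which consecutive classes are equal or adjacent in $\Sigma$. Around a $2$-cell $s$ these sequences form a closed path, which is a rational boundary in $\Sigma$. The marking is a simplicial map from $\Sigma$ to the full simplex on the set $\cF$, and by assumption it kills all oriented $2$-chains. Hence
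\begin{equation}\label{eq:flat}
\sum_{e}[s:e]\sum_{i=1}^{l(e)}\bigl[\xi_{v^e_{i-1}},\xi_{v^e_i}\bigr]=0.
\end{equation}
Here $[s:e]$ is the incidence number, and the only relations among the symbols are $[\eta,\eta']=-[\eta',\eta]$.

Let $c=c^N\colon V\to Y$ be as in Lemma~\ref{lem:centres}. Call a chamber $C$ \emph{tame} if $\xi_v=\xi_{v'}$ implies $c_v=c_{v'}$ for all $v,v'$ which occur in the sequences of the edges of $C$. These form a finite set whose choice does not depend on $N$. So we can fix $N$ such that a given chamber is tame with probability greater than $1-\beta/2$.

We define a random chain map $f\colon C_*(X;\Q)\to C_*(X;\Q)$. For vertices $y,y'$ let $\gamma(y,y')$ be the average of the shortest edge paths from $y$ to $y'$, regarded as a $1$-chain. It is equivariant and antisymmetric. Put
\[ f(x)=c_{u(x)},\qquad f(e)=\sum_{i=1}^{l(e)}\gamma\bigl(c_{v^e_{i-1}},c_{v^e_i}\bigr). \]
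For cells $s$ of dimension at least two we proceed by induction. If $f(\partial s)=0$, put $f(s)=0$. Otherwise choose a finite chain $f(s)$ with boundary $f(\partial s)$, which is possible since $X$ is contractible.

On the indices belonging to a tame chamber $C$, the map $c$ factors through $\xi$. So \eqref{eq:flat} gives $f(\partial s)=0$ for each $2$-dimensional face $s$ of $C$. By induction $f$ vanishes on all faces of $C$ of dimension at least two. Since $d\ge2$, we get $f(C)=0$.

In the same way choose, cell by cell, a chain homotopy $D$ with $\partial D+D\partial=\mathrm{id}-f$. There are no cells of dimension $d+1$, so
\[ C=D(\partial C)\quad\text{for every tame chamber }C. \]
Call a panel $s$ \emph{short} if $D(s)$ is supported within distance $R$ of $s$. Let $A$ be the set of tame chambers all of whose panels are short. It is invariant, and for large $R$ we have $\PP(C\notin A)<\beta$.

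Let $D'$ agree with $D$ on short panels and vanish on the others. Since $D'$ has bounded range and $X$ is locally finite, it extends to infinite real chains. Every $\zeta\in\cZ$ supported on $A$ then satisfies
\[ \zeta=\sum_{C\in A}\zeta(C)\,D'(\partial C)=D'(\partial\zeta)=0. \]
This contradicts Lemma~\ref{lem:cycle}.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}\label{sub:conclusion}
Apply Theorem~\ref{thm:position} to the law of $\Sigma$ and its marking $\lambda$. By (i) the resulting field $\xi$ is constant on equivalence classes, so it is another marking of $\Sigma$. By Proposition~\ref{prop:triangle}, with positive probability some triangle $\sigma$ has three distinct $\xi$-flags. By (ii) they are in general position, in any order.

Let $u,v,w$ be any representatives of the vertices of $\sigma$. If $gu\sim u$, $gv\sim v$ and $gw\sim w$, then
\[ (\xi_{gu},\xi_{gv},\xi_{gw})=(\xi_u,\xi_v,\xi_w). \]
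By Lemma~\ref{lem:finite} there are only finitely many such triples $(gu,gv,gw)$. Hence $g$ lies in a finite union of cosets of the compact group $G_u\cap G_v\cap G_w$. So $\sigma$ is not recurrent.\qed

\section{Applications and examples}

\subsection{Ideal tessellations}

\begin{proof}[Proof of Corollary~\ref{cor:tess}]
Let $V$ be the vertex set of $X$. In each approximating partition, mark a part by $gB$, where $(g,t)$ is the Poisson point with least $t$ such that $go$ lies in a chamber meeting the part. This is well defined because the part is finite. Passing to a subsequence, we obtain a marking $\lambda$ of the limiting partition such that the joint law is a weak Poisson factor. Let $\xi$ be given by Theorem~\ref{thm:position}. It is constant on parts.

Let $\Sigma$ be the complex on $V$ whose simplices are the sets of vertices contained in a chamber. It is simply connected, since each of its edges is homotopic to an edge path of $X$ and the boundary of each $2$-cell of $X$ lies in a simplex. Apply Proposition~\ref{prop:triangle} to $\Sigma$, with the trivial equivalence relation and the marking $\xi$. With positive probability some chamber has three vertices with distinct flags. They lie in three distinct parts, and their flags are in general position.

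Each chamber meeting these three parts contains a triple of vertices with the same flags. Triples of vertices contained in a chamber form finitely many $G$-orbits, and each triple lies in finitely many chambers. Lemma~\ref{lem:finite} completes the proof.
\end{proof}

\subsection{Parabolic cells are hyperfinite}
A parabolic subgroup other than a Borel subgroup is not amenable. For weak Poisson factors this distinction disappears.

\begin{corollary}
Consider a weak Poisson factor consisting of a partition of the vertex set of $X$ and a marking of its parts by partial flags. For every $\delta>0$ there is a jointly invariant random refinement with finite parts such that, for each edge, the probability that its endpoints lie in the same part but are separated by the refinement is less than $\delta$.
\end{corollary}

\begin{proof}
Take $\xi$ from Theorem~\ref{thm:position} and $c^N$ from Lemma~\ref{lem:centres}, with $x(u)=u$. Intersect the parts with the fibres of $c^N$, which are finite. There are finitely many orbits of edges, so any large $N$ will do.
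\end{proof}

\subsection{The rational Tits building}\label{sub:tits}
We show that the Poisson hypothesis in Theorem~\ref{thm:main} cannot be replaced by invariance. Let $\bG$ have rank $d\ge3$, and consider the lattice
\[ \Gamma=\bG(\F_q[t])<G=\bG\bigl(\F_q((t^{-1}))\bigr). \]
The Tits building $\Delta$ of $\bG(\F_q(t))$ is countable, and it is simply connected by the Solomon--Tits theorem. Its vertices are partial flags. The pointwise stabiliser in $\Gamma$ of a simplex is infinite, as it contains the integral points of a unipotent radical.

Vertex stabilisers of $\Gamma$ in $X$ are finite. So there are fully supported probability measures $\pi_y$, $y\in Y$, on the vertex set of $\Delta$ with $\pi_{\gamma y}=\gamma\pi_y$ for $\gamma\in\Gamma$. Let $V=Y\times\N$ and sample $\lambda_{(y,i)}$ independently from $\pi_y$. Almost surely $\lambda$ is onto, and pulling back $\Delta$ gives a $\Gamma$-invariant random marked complex isomorphic to $\Delta$.

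A triangle is represented by $(y,i),(y,j),(y,l)$ for some $y$ and distinct $i,j,l$. As $\gamma$ runs through its pointwise stabiliser, $\gamma y$ takes infinitely many values. At each of them the same indices represent the same triangle with a fixed positive probability, independently. So almost surely every triangle is recurrent. Translating by $g$, with $g\Gamma$ random in $G/\Gamma$, makes the law $G$-invariant and preserves these properties.

The assumption $d\ge2$ is also necessary. For $d=1$ the tree $X$, with any Poisson factor marking of its vertices, is simply connected and has no triangles.

\appendix

\section{Counting residue classes}\label{app}

\begin{lemma}\label{lem:poly}
For every non-zero $f\in k[x_1,\dots,x_m]$ there is $\delta>0$ such that $\{x\in\cO^m\mid|f(x)|\le t\}$ has Haar measure $O(t^\delta)$ for $0<t\le1$.
\end{lemma}

\begin{proof}
We use the normalised absolute value and induct on $m$, the case $m=0$ being trivial. Let $r$ be the degree of $f$ in $x_m$ and let $a(x_1,\dots,x_{m-1})$ be its leading coefficient. We may assume $r\ge1$. The set where $|a|\le\sqrt t$ is handled by induction. Where $|a|>\sqrt t$, the inequality $|f|\le t$ forces $x_m$ to lie within $t^{1/(2r)}$ of one of the $r$ roots in $\bar k$. Such $x_m$ have measure at most $rt^{1/(2r)}$, and Fubini's theorem applies.
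\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boxes}]
Part (a) follows from smoothness: for one factor there are $|(\bG/\bP)(\F_q)|\,q^{(n-1)\dim(\bG/\bP)}$ boxes.

For (b), embed each $\bG/\bP$ equivariantly into a projective space over $\cO$. Projective linear maps are Lipschitz, so there is $r$ such that $g$ and $g^{-1}$ map each member of $\cP_{n+r}$ into a member of $\cP_n$. Each member of $\cP_n$ contains a bounded number of members of $\cP_{n+r}$.

For (c), note that $K$ permutes the boxes of $G/P$ transitively. If $L$ is compact and open, each orbit of $L\cap K$ therefore contains at least the fraction $[K:L\cap K]^{-1}$ of all boxes.

For (d) it suffices, by (a), to treat one factor. Let $U^-$ be the unipotent radical of $B^-$. The map
\[ U^-\times U\times U\to(\bG/\bB)^3,\qquad(a_1,a_2,a_3)\mapsto a_1a_2\cdot(B,\ B^-,\ a_3B^-a_3^{-1}) \]
is an open immersion. So the triples which are not in general position lie in a proper closed subvariety defined over $k$. Products of Weyl translates of the big cell cover $\cF^3$ by finitely many charts $\cO^m$, where $m=3\dim(\bG/\bB)$, and in these charts the boxes are residue classes. In each chart the subvariety is contained in the zero set of a non-zero polynomial $f$ over $\cO$. A box meeting it has measure $q^{-nm}$ and lies in $\{|f|\le q^{-n}\}$. By Lemma~\ref{lem:poly} there are $O(q^{n(m-\delta)})$ such boxes.
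\end{proof}

\begin{thebibliography}{99}

\bibitem{ABFG} M. Ab\'ert, N. Bergeron, M. Fr\k{a}czyk and D. Gaboriau, \emph{On homology torsion growth}, J. Eur. Math. Soc. \textbf{27} (2025), 2293--2357.

\bibitem{AGN} M. Ab\'ert, T. Gelander and N. Nikolov, \emph{Rank, combinatorial cost, and homology torsion growth in higher rank lattices}, Duke Math. J. \textbf{166} (2017), 2925--2964.

\bibitem{AM} M. Ab\'ert and S. Mellick, \emph{Point processes, cost, and the growth of rank in locally compact groups}, Israel J. Math. \textbf{251} (2022).

\bibitem{AB} P. Abramenko and K. S. Brown, \emph{Buildings: theory and applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem{AS} O. Angel and Y. Spinka, \emph{Pairwise optimal coupling of multiple random variables}, preprint, 2019.

\bibitem{BLPS} I. Benjamini, R. Lyons, Y. Peres and O. Schramm, \emph{Group-invariant percolation on graphs}, Geom. Funct. Anal. \textbf{9} (1999), 29--66.

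\bibitem{CI} I. Chifan and A. Ioana, \emph{Ergodic subequivalence relations induced by a Bernoulli action}, Geom. Funct. Anal. \textbf{20} (2010), 53--67.

\bibitem{CHV} E. Cs\'oka, V. Harangi and B. Vir\'ag, \emph{Entropy and expansion}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020).

\bibitem{Fr} M. Fr\k{a}czyk, \emph{Growth of mod-2 homology in higher-rank locally symmetric spaces}, Duke Math. J. \textbf{171} (2022).

\bibitem{Fr2} M. Fr\k{a}czyk, \emph{Infinitesimal containment and sparse factors of iid}, preprint.

\bibitem{FMW} M. Fr\k{a}czyk, S. Mellick and A. Wilkens, \emph{Poisson--Voronoi tessellations and fixed price in higher rank}, arXiv:2307.01194.

\bibitem{Ga} D. Gaboriau, \emph{Invariants $\ell^2$ de relations d'\'equivalence et de groupes}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{95} (2002), 93--150.

\bibitem{Lu} W. L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. \textbf{4} (1994), 455--481.

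\bibitem{Me} S. Mellick, \emph{Gaboriau's criterion and fixed price one for locally compact groups}, preprint, 2023.

\bibitem{PST} H. D. Petersen, R. Sauer and A. Thom, \emph{$L^2$-Betti numbers of totally disconnected groups and their approximation by Betti numbers of lattices}, J. Topol. \textbf{11} (2018), 257--282.

\bibitem{Sl} R. Slutsky, \emph{Sparse random covers and growth of torsion in first homology}, arXiv:2608.05037.

\end{thebibliography}
\end{document}
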